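# A short proof of the dimension-free estimate for the Weyl product

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amour and Nourrigat proved that the Weyl product of two symbols with six bounded derivatives in each variable obeys an estimate whose constants do not depend on the dimension. We deduce their theorem from one elementary identity in the plane: the kernel $e^{iuv/t}/(2\pi|t|)$ is the Dirac mass plus $(1-\partial_u^2)(1-\partial_v^2)$ applied to a function of $L^1$ norm at most $8|t|$. The proof gives an explicit constant and needs only two derivatives in each variable. We also show that one derivative is not enough.

## 1. Introduction

Write $X=(x,\xi)$, $Y=(y,\eta)$, $Z=(z,\zeta)$ for points of $\mathbb R^{2n}$, and put $\sigma(Y,Z)=z\cdot\eta-y\cdot\zeta$. For $h>0$, the Weyl product of two symbols $A$ and $B$ is

$$
C_h(A,B)(X)=(\pi h)^{-2n}\int_{\mathbb R^{4n}}A(X+Y)\,B(X+Z)\,e^{-\frac{2i}{h}\sigma(Y,Z)}\,dY\,dZ. \tag{1}
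$$

As usual, this is an oscillatory integral. One inserts a factor $\chi(\varepsilon Y,\varepsilon Z)$, where $\chi\in C_c^\infty$ and $\chi(0)=1$, and lets $\varepsilon\to0$. Our proof includes the existence of the limit and its independence of $\chi$.

Let $M\ge0$ and $\rho,\delta\in[0,\infty)^n$. Following [1], let $S_m(M,\rho,\delta)$ be the set of functions $A$ on $\mathbb R^{2n}$ with the following property. Whenever $\alpha_j,\beta_j\le m$ for all $j$, the derivative $\partial_x^\alpha\partial_\xi^\beta A$ exists, is continuous, and satisfies

$$
\|\partial_x^\alpha\partial_\xi^\beta A\|_\infty\le M\rho^\alpha\delta^\beta .
$$

**Theorem 1.** *Let $m\ge2$, $A\in S_m(M,\rho,\delta)$ and $B\in S_m(M',\rho,\delta)$. Suppose that $h\rho_j\delta_j\le1$ for all $j$. Put*

$$
\Lambda=\prod_{j=1}^n(1+16h\rho_j\delta_j)^2,\qquad\text{so that}\qquad \Lambda\le\prod_{j=1}^n(1+288h\rho_j\delta_j).
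$$

*Then*

$$
C_h(A,B)\in S_{m-2}(\Lambda MM',\,2\rho,\,2\delta).
$$

*In particular, $\|C_h(A,B)\|_\infty\le\Lambda MM'$.*

**Theorem 2.** *Suppose in addition that $N\ge1$ and $m\ge N+2$. Then the remainder*

$$
R_N(X)=C_h(A,B)(X)-\sum_{r=0}^{N-1}\frac{h^r}{(2i)^r\,r!}\,\sigma(\nabla_Y,\nabla_Z)^r\big[A(X+Y)B(X+Z)\big]\Big|_{Y=Z=0}
$$

*satisfies*

$$
R_N\in S_{m-N-2}\Big(\Lambda MM'\,\frac{h^N}{N!}\Big[\sum_{j=1}^n\rho_j\delta_j\Big]^N,\ 2\rho,\ 2\delta\Big).
$$

### Previous results

Amour and Nourrigat [1, Theorems 1.2 and 1.3] proved these statements with a loss of six derivatives instead of two. In place of $\Lambda$ they have $\prod_j(1+Kh\rho_j\delta_j)$, with an unspecified universal constant $K$. Their proof first bounds a regularized product by means of coherent states and the Wick and anti-Wick calculi. It then introduces a hybrid product for each subset of the coordinates, and decomposes the Weyl product over triples of disjoint subsets. Each term is estimated by integration by parts.

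A second route to composition, valid also in Wiener spaces, is due to Amour, Lascar and Nourrigat [4]. It rests on two substantial theorems. One is the dimension-free Calderón–Vaillancourt theorem of Amour, Jager and Nourrigat [2, 3], which costs two derivatives in each variable. The other is a dimension-free Beals theorem [4, Theorem 1.2], which costs four more. The later composition results in [5, 6] concern different symbol classes, defined by a quadratic form. I know of no earlier proof of the theorem of [1] that is simpler than the original.

### What is new

The main contribution is the proof. Sections 2 and 3 prove Theorem 1 completely, using only elementary Fourier analysis and dominated convergence. They need no operator theory and no auxiliary products, and they use no result of [1–6].

Theorems 1 and 2 contain both theorems of [1], with $K=288$, and reduce the loss of derivatives from six to two. Section 5, which is not needed for the proofs, shows that the sup-norm estimate fails for the class $S_1$.

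Several ingredients are familiar. Expanding a product over subsets of the coordinates is a device of [1, 2]. There it is applied to a decomposition of the identity by heat operators, whereas we apply it to the kernel of (1) itself. Smoothing a kernel by the inverse of $\prod(1-\partial^2)$ is in the spirit of Cordes's proof of the Calderón–Vaillancourt theorem [7]. Bounding an $L^1$ norm by Cauchy–Schwarz and Plancherel is the classical Carlson–Beurling argument. Theorem 2 follows from Taylor's formula in $h$, as it does in [1].

## 2. An identity in the plane

Let $\mu_0$ be the Dirac mass at the origin of $\mathbb R^2$. For real $t\neq0$, put

$$
E_t(u,v)=\frac{e^{iuv/t}}{2\pi|t|},\qquad P=(1-\partial_u^2)(1-\partial_v^2).
$$

With the convention $\hat f(p,q)=\int f(u,v)e^{-i(pu+qv)}\,du\,dv$, Fourier inversion gives the standard formula $\hat E_t(p,q)=e^{-itpq}$.

**Lemma.** *For $0<|t|\le1$ there is a function $k_t\in L^1(\mathbb R^2)$ such that, as distributions,*

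$$
E_t=\mu_0+Pk_t,\qquad\text{and}\qquad\|k_t\|_1\le8|t|. \tag{2}
$$

*Proof.* Put

$$
g(p,q)=e^{-itpq}-1,\qquad w(s)=\frac1{1+s^2},\qquad W(p,q)=\sqrt{w(p)w(q)}.
$$

Note that $\|W\|_2=\pi$. Define $k_t$ by $\hat k_t(p,q)=g(p,q)w(p)w(q)$. Taking Fourier transforms shows that $E_t=\mu_0+Pk_t$.

We have

$$
|g|\le|tpq|,\qquad|\partial_pg|=|tq|,\qquad|\partial_qg|=|tp|,\qquad|\partial_p\partial_qg|=|t|\sqrt{1+t^2p^2q^2}.
$$

All four quantities are at most $|t|/W$. Since $|w'|\le w$, the Leibniz rule gives

$$
|\partial_p^a\partial_q^b\hat k_t|\le2^{a+b}\,|t|\,W\qquad\text{for }a,b\in\{0,1\}.
$$

Now $W(u,v)^{-2}=1+u^2+v^2+u^2v^2$. Hence, by Cauchy–Schwarz and Plancherel,

$$
\|k_t\|_1\le\pi\,\|k_t/W\|_2
=\frac12\Big(\sum_{a,b\in\{0,1\}}\|\partial_p^a\partial_q^b\hat k_t\|_2^2\Big)^{1/2}
\le\frac{\pi|t|}{2}\sqrt{1+4+4+16}\le8|t|.\qquad\blacksquare
$$

## 3. Proof of Theorem 1

We may assume that all $\rho_j$ and $\delta_j$ are positive. Indeed, the argument uses only $h\rho_j\delta_j\le2$, so we can increase these numbers slightly and pass to the limit in the final inequalities.

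**Step 1: the kernel is a product.** For $1\le j\le n$, set

$$
(u_j,v_j)=(\rho_jy_j,\ \delta_j\zeta_j),\qquad
(u_{n+j},v_{n+j})=(\delta_j\eta_j,\ \rho_jz_j),\qquad
t_j=-t_{n+j}=\tfrac12h\rho_j\delta_j .
$$

In these variables, (1) is the oscillatory integral $\int F_X\,E\,du\,dv$, where

$$
F_X(u,v)=A(X+Y)B(X+Z),\qquad E(u,v)=\prod_{l=1}^{2n}E_{t_l}(u_l,v_l).
$$

**Step 2: multiply out.** Call a function $F$ on $\mathbb R^{4n}$ *admissible* if its derivatives of order at most two in each variable are continuous and bounded. Let $\|F\|_*$ be the largest of their sup norms, including that of $F$ itself.

For $J\subset\{1,\dots,2n\}$, let $P_J=\prod_{l\in J}(1-\partial_{u_l}^2)(1-\partial_{v_l}^2)$. For admissible $F$, define

$$
TF=\sum_{J}\int_{(\mathbb R^2)^J}(P_JF)\big|_J\ \prod_{l\in J}k_{t_l}(u_l,v_l)\,du_l\,dv_l. \tag{3}
$$

Here $|_J$ means that $u_l=v_l=0$ for $l\notin J$, and the term $J=\emptyset$ is $F(0)$. The function $P_JF$ is a signed sum of $4^{|J|}$ derivatives, each bounded by $\|F\|_*$. So the Lemma gives

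$$
|TF|\le\|F\|_*\sum_J\prod_{l\in J}\big(32|t_l|\big)=\|F\|_*\prod_{l=1}^{2n}\big(1+32|t_l|\big)=\Lambda\|F\|_* . \tag{4}
$$

The tensor product of the $2n$ identities $E_{t_l}=\mu_0+Pk_{t_l}$ says exactly that $\int FE=TF$ for $F\in C_c^\infty$. By mollification, the same holds for every compactly supported admissible $F$.

For an arbitrary admissible $F$, apply this to $\chi_\varepsilon F$, where $\chi_\varepsilon$ is the cutoff. As $\varepsilon\to0$, we have $P_J(\chi_\varepsilon F)\to P_JF$ pointwise and boundedly. By dominated convergence in (3), the oscillatory integral $\int FE$ exists and equals $TF$.

**Step 3: apply this to $F_X$.** The factor $A(X+Y)$ does not depend on $v$, and $B(X+Z)$ does not depend on $u$. By our choice of scales, $F_X$ is therefore admissible, with $\|F_X\|_*\le MM'$. Thus

$$
C_h(A,B)(X)=TF_X,\qquad|C_h(A,B)(X)|\le\Lambda MM'.
$$

More generally, let $\alpha_j,\beta_j\le m-2$ for all $j$. By the Leibniz rule, $\partial_x^\alpha\partial_\xi^\beta F_X$ is a sum of $2^{|\alpha|+|\beta|}$ products of a derivative of $A$ and a derivative of $B$. Each product is admissible, with norm at most $MM'\rho^\alpha\delta^\beta$. Since the kernels in (3) are integrable, we may differentiate under the integral signs, and the result is continuous in $X$. By (4),

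$$
\big|\partial_x^\alpha\partial_\xi^\beta C_h(A,B)(X)\big|
=\big|T(\partial_x^\alpha\partial_\xi^\beta F_X)\big|
\le\Lambda MM'(2\rho)^\alpha(2\delta)^\beta.\qquad\blacksquare
$$

## 4. Proof of Theorem 2

We keep the reduction and the notation of Section 3. In the variables $(u,v)$, the operator $\frac h{2i}\sigma(\nabla_Y,\nabla_Z)$ becomes

$$
L=i\sum_{l=1}^{2n}t_l\,\partial_{u_l}\partial_{v_l}.
$$

For $0<\theta\le1$, let $T_\theta$ be the functional (3) with each $t_l$ replaced by $\theta t_l$. It also satisfies $|T_\theta F|\le\Lambda\|F\|_*$. For $F\in C_c^\infty$, Step 2 and the formula for $\hat E_t$ give

$$
T_\theta F=(2\pi)^{-4n}\int e^{-i\theta\sum_lt_lp_lq_l}\,\hat F(p,q)\,dp\,dq .
$$

The Fourier multiplier of $L$ is $-i\sum_lt_lp_lq_l$. So Taylor's formula for the exponential yields

$$
TF-\sum_{r=0}^{N-1}\frac{(L^rF)(0)}{r!}=\int_0^1\frac{(1-\theta)^{N-1}}{(N-1)!}\,T_\theta(L^NF)\,d\theta. \tag{5}
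$$

The operator $L^N$ has order at most $N$ in each variable. The mollification and cutoff of Step 2 therefore extend (5) to every $F$ whose derivatives of order at most $N+2$ in each variable are continuous and bounded. Dominated convergence applies to the $\theta$-integral because the bound on $T_\theta$ is uniform.

Take $F=\partial_x^\alpha\partial_\xi^\beta F_X$, with $\alpha_j,\beta_j\le m-N-2$ for all $j$. By Step 3, the left side of (5) is $\partial_x^\alpha\partial_\xi^\beta R_N(X)$, and it is continuous in $X$. Since $\sum_l|t_l|=h\sum_j\rho_j\delta_j$, the Leibniz rule gives

$$
\|L^NF\|_*\le\Big[h\sum_j\rho_j\delta_j\Big]^NMM'(2\rho)^\alpha(2\delta)^\beta .
$$

The right side of (5) has modulus at most $\Lambda\|L^NF\|_*/N!$. This is the required estimate. $\blacksquare$

## 5. One derivative is not enough

**Proposition.** *Let $n=1$. There is no constant $K$ such that*

$$
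|C_h(A,B)(0)|\le1+Kh
$$

*for all $0<h\le1$ and all $A,B\in S_1(1,1,1)$ that are smooth with all derivatives bounded.*

*Proof.* Suppose that such a $K$ exists. Let $\lambda=e^{i\pi/3}$ and $a(s)=e^{-\lambda|s|}$. This function is integrable, bounded by $1$, and $1$-Lipschitz. Convolving it with nonnegative mollifiers gives smooth functions $a_\nu\to a$ in $L^1$, each with all derivatives bounded and with $|a_\nu|\le1$, $|a_\nu'|\le1$.

Take $A(x,\xi)=a_\nu(x)$, $B(x,\xi)=a_\nu(\xi)$ and $h=2t$. Use a product cutoff in (1). The integral over $(\eta,z)$ tends to $\hat E_{-t}(0,0)=1$, so

$$
C_h(A,B)(0)=\int a_\nu(u)\,a_\nu(v)\,E_t(u,v)\,du\,dv .
$$

Letting $\nu\to\infty$, we get $|I(t)|\le1+2Kt$ for $0<t\le\frac12$, where

$$
I(t)=\int a(u)\,a(v)\,E_t(u,v)\,du\,dv=\frac{2\lambda}{\pi}\int_0^\infty\frac{e^{-\lambda ts}}{\lambda^2+s^2}\,ds .
$$

The second equality uses $\hat a(s)=2\lambda/(\lambda^2+s^2)$ and the substitution $u=ts$.

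By Fourier inversion, $I(0+)=a(0)=1$. For $s\ge1$ we have $s/(\lambda^2+s^2)=s^{-1}+O(s^{-3})$. Hence, as $t\to0$,

$$
I'(t)=-\frac{2\lambda^2}{\pi}\int_0^\infty\frac{s\,e^{-\lambda ts}}{\lambda^2+s^2}\,ds
=-\frac{2\lambda^2}{\pi}\int_t^\infty e^{-\lambda s}\,\frac{ds}{s}+O(1)
=-\frac{2\lambda^2}{\pi}\log\frac1t+O(1).
$$

Since $\operatorname{Re}\lambda^2=-\frac12$, integration gives

$$
\operatorname{Re}I(t)=1+\frac t\pi\log\frac1t+O(t).
$$

This contradicts $|I(t)|\le1+2Kt$ for small $t$. $\blacksquare$
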